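# Slow Relaxation in a Constrained Ising Spin Chain to All Orders in 1/log t

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the zero temperature Ising chain in which a '−' spin between two '+' spins cannot flip, a toy model of granular compaction introduced by Majumdar, Dean and Grassberger. We prove that the magnetization and the domain density have complete asymptotic expansions at late times. All coefficients are universal, and the initial volume fraction enters only through one time scale. Relaxation curves from different initial states therefore coincide, after a rescaling of time, up to errors smaller than every power of $1/\log t$. No independent interval approximation is used. We also prove that compaction is never completed if the forbidden flip has a positive rate $\alpha$, and we find the residual void fraction for small $\alpha$.

## I. Introduction

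A tapped column of beads compacts very slowly, with a density deficit of order $1/\log t$ [1]. Majumdar, Dean and Grassberger [2] and Majumdar and Dean [3] found the same law in a coarsening Ising chain with a single kinetic constraint. Within an independent interval approximation (IIA) they obtained $m(t)\approx-1+\mathrm{const}/\log(bt)$. Related reaction-diffusion systems were simulated in [4] and analyzed by the IIA in [5]. We know of no published proof of this law.

The leading law is also not the whole story, since its corrections decay only logarithmically. The simulations in [2] show substantial deviations from the predicted scaling functions. Yet the same data collapse very well when time is rescaled by a single factor depending on the initial magnetization. Is this collapse approximate, or does it hold for all the corrections as well?

In this paper we prove that it holds to every order in $1/\log t$. The main step is a comparison theorem: in any dilute state with short range correlations, the void fraction at a late time determines the subsequent void fraction and the domain density to all orders. The resulting expansion has the form familiar for marginal running couplings [6]. Marginality of the hard core interaction was suggested in [4].

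Several tools are borrowed. The graphical construction is that of the voter model [7]. Negative correlations of coalescing walks, and restarting the dynamics at an earlier time, are used in [8–10]. Decoupling across an empty shell is modeled on Kesten's construction of the incipient infinite cluster [11].

Section II states the results. Section III relates the chain to the voter model, and Section IV derives a priori bounds. Section V proves the comparison theorem. Section VI constructs the universal coefficients in the zero volume fraction limit, and Section VII transfers them to all volume fractions. Section VIII treats $\alpha>0$, and Section IX concludes.

## II. The Model and Overview of Results

A spin with no opposite neighbor does not flip, and a spin with one opposite neighbor flips at rate $1/2$. The remaining rates are
$$W(+;--)=1,\qquad W(-;++)=\alpha,\qquad 0\le\alpha\le1 .$$
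Initially the spins are independent, and each is '+' with probability $p\in(0,1)$.

Let $\phi(t)=(1+m(t))/2$ be the fraction of '+' spins. These are the voids of the granular model in [3]. Let $N(t)$ be the density of '+' domains, and let $P_g$ and $R_g$ be the densities of '+' and '−' domains of length $g$. The rates give
$$\dot\phi=-(1-\alpha)R_1,\qquad \dot N=-P_1-\alpha R_1. \tag{1}$$
Write $\mathrm{agm}$ for the arithmetic-geometric mean and put $K=\pi/\mathrm{agm}(1,2)\approx2.157$.

**Theorem 1.** *Let $\alpha=0$. There are numbers $\beta,\beta_1,\beta_2,\dots$ and $\nu_2,\nu_3,\dots$, independent of $p$, and a number $b=b(p)>0$, such that for every $n$, as $t\to\infty$,*
$$\frac K\phi+\beta\log\frac\phi K+\sum_{k=1}^n\beta_k\phi^k=\log(bt)+O\big((\log t)^{-n-1}\big), \tag{2}$$
$$\sqrt{\pi t}\,N=\phi+\sum_{k=2}^n\nu_k\phi^k+O\big((\log t)^{-n-1}\big). \tag{3}$$

The following are immediate consequences.

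(1) For any two initial fractions $p,p'$ and every $n$,
$$m_p\big(t/b(p)\big)-m_{p'}\big(t/b(p')\big)=O\big((\log t)^{-n}\big).$$
The same holds for $\sqrt t\,N$. This is the collapse observed in [2].

(2) The first terms of the expansion are
$$m(t)=-1+\frac{2K}{\log(bt)+\beta\log\log t+O(\log\log t/\log t)} .$$
Eq. (20) expresses $\beta$ through a problem with three Brownian domains.

(3) The mean domain lengths $l_+=\phi/N$ and $l_-=(1-\phi)/N$, divided by $\sqrt t$, also have complete universal expansions.

(4) The IIA formulas of [3], with $R_1\approx N^2$ for geometrically distributed '−' domains, give $\pi$ in place of $K$. So the IIA is not asymptotically exact.

It is suggested in [3,5] that every $\alpha<1$ behaves like $\alpha=0$ at late times. This is not the case.

**Theorem 2.** *For $0<\alpha\le1$ the limit $\phi_\infty=\lim_{t\to\infty}\phi(t)$ is positive. As $\alpha\to0$ at fixed $p$,*
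$$K/\phi_\infty=2\log(1/\alpha)+O\big(\log\log(1/\alpha)\big).$$

Below, $c$ and $C$ are positive constants that may change from line to line and do not depend on $\alpha$.

## III. Connection to the Voter Model

Each site receives arrows from each neighbor at rate $1/2$ and copies the spin at the tail of the arrow. The only exception is that a '−' spin between two '+' spins copies with probability $\alpha$.

Following all arrows backward from $(x,t)$ gives its *ancestral line*, a rate one simple random walk. These lines coalesce. The *descendants* of an interval $I$ are the sites whose ancestors lie in $I$. They form an interval whose ends are also coalescing rate one walks. Its length $X_I(t)$ is a symmetric walk absorbed at zero, so
$$\mathbb EX_I(t)=|I|,\qquad \mathbb P(X_I(t)>0)\le C|I|/\sqrt t .$$
Ancestry depends only on the arrows. We use three facts, which also hold on a ring of length at least $\sqrt t$.

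**(a) Ancestry.** The ancestral line of a '+' spin is '+' throughout. A '+' domain is never created or split, so different '+' domains have disjoint sets of ancestors. For $\alpha=0$, '+' domains never merge either. Counting ancestors at time $t/2$ gives
$$N(t)\le C\phi(t/2)/\sqrt t. \tag{4}$$

**(b) Negative correlation.** For disjoint intervals $I_i$, times $t_i$, and nondecreasing $f_i\ge0$ of at most linear growth,
$$\mathbb E\prod_if_i(X_{I_i}(t_i))\le\prod_i\mathbb Ef_i(X_{I_i}(t_i)).$$
Indeed, the conditional expectation of the $i$th factor at time $t\le t_i$ is a nondecreasing function of $X_{I_i}(t)$. An arrow changes at most two lengths, in opposite directions. The product of these martingales is therefore a supermartingale.

The same argument applies to the gaps between backward lines. Hence the number $\mathcal A$ of ancestors, a time $t$ earlier, of a window of length $g$ satisfies $\mathbb E\mathcal A^2\le C(1+g/\sqrt t)^2$.

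**(c) Locality.** Let $t,H\ge1$. Consider the initial spins and arrows within distance $H\sqrt t$ of an interval. There is an event depending only on these data, of probability at least $1-Ce^{-cH}$, on which they determine the history of the interval up to time $t$.

To see this, cut each flank into strips of width about $4\sqrt t$. Independently in each strip, with probability at least $c$, the ancestral line of the midpoint stays in the strip and ends on a '−' spin. By (a) this line is '−' throughout. Since the interaction is between nearest neighbors, one such line on each side shields the interval.

## IV. Some Exact Results

**Lemma 1.** *For all $\alpha$, all large $t$, all $h,H\ge1$ and $1\le s\le t/2$,*
$$\phi(t)-\phi(t+h)\le C\sqrt{h/t}, \tag{5}$$
$$\phi(t)-\phi(2t)\le C\big[\phi(s)^2+e^{-cH}+\phi(s)H^2s/t\big], \tag{6}$$
$$\phi(t)\ge c/(\sqrt t\log t). \tag{7}$$

*Proof.* For $d\ge1$ let $V=\sum_ge^{-g/d}R_g$. A '−' domain grows at rate 1, and shrinks at rate 1 if $g\ge2$. Mergers and removals of '−' domains only lower $V$ further. Thus $\dot V\le-cR_1/d+CV/d^2$. Integrating and using (1) gives
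$$\phi(t)-\phi(t+d^2)\le Cd\sum_ge^{-g/d}R_g(t). \tag{8}$$
Together with (4) this proves (5).

For (6), take a window of length $3g$ at time $t$, with $g\ge\sqrt t$. The number of '−' domains strictly inside it has mean at least $g\sum_{k\le g}R_k$. By (a), this number is at most the number of pairs of consecutive '+' ancestors of the window at time $s$.

By (c), pairs at distance at least $H\sqrt s$ contribute at most $C(g^2/t)(\phi(s)^2+e^{-cH})$. In a closer pair, the left ancestor is '+' and the next ancestor of either sign is within $H\sqrt s$. By the reflection principle, the lines from two adjacent sites end at distance $k\ge1$ with probability at most $Ckt^{-3/2}$. So close pairs contribute at most $Cg\,\phi(s)H^2s\,t^{-3/2}$. Inserting the resulting bound on $\sum_{k\le g}R_k$ in (8), with $d=\sqrt t$, proves (6).

For (7), use a ring of $\lceil C\sqrt t\log t\rceil$ sites. By (c), its void fraction differs from $\phi(t)$ by $O(1/t)$. With probability at least $p$ it initially contains a '+' spin. The '+' phase cannot vanish before it consists of a single domain. The length of that domain is a martingale until it covers half the ring. After that it stays above a quarter of the ring for a time $t$ with probability at least $1/2$. By optional stopping, the mean number of '+' spins at time $t$ is at least $p/5$. ∎

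**Lemma 2.** *Let $\alpha=0$. Then $\phi(t)\to0$ and $\phi(t)\ge c(\log t)^{-10}$. For each fixed $A$ we have $\phi(t\,\phi(t)^A)\le2\phi(t)$ for large $t$.*

*Proof.* The length of a tagged '−' domain dominates a random walk reflected at 1. Starting at time $t/2$ and using (4), we get $\sum_{g\le d}R_g(t)\le Cd/t$. Take $d=\lceil\kappa\sqrt t\,\rceil$ with $0<\kappa\le1$. The probability that sites $0$ and $d$ lie in different '+' domains is then at most $C\kappa^2$.

Now fix $s$ and let $t\to\infty$. With probability at least $c\kappa$, these two sites have different ancestors at time $s$, and the separation of those ancestors diverges in probability. By (c), both are then '+' with probability $\phi(s)^2+o(1)$. Their ancestors at time 0 lie in a common '+' domain with probability $o(1)$. Finally, a site is '−' although its ancestor at time $s$ is '+' with probability $\phi(s)-\phi(t)$. Since '+' domains do not merge,
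$$c\kappa\,\phi(s)^2\le C\kappa^2+2\big(\phi(s)-\phi_\infty\big).$$
Letting $s\to\infty$ and then $\kappa\to0$ gives $\phi_\infty=0$.

Next put $\psi(t)=\sup_{1\le s\le t}(s/t)^{2/3}\phi(s)$, which tends to zero. Use (6) with $s=t\psi^{1/2}$ and $H=\psi^{-1/30}$. Since $\phi(s)\le\psi^{2/3}$, we find
$$\phi(t)-\phi(2t)\le C\psi(t)^{11/10}.$$
By (7) there are arbitrarily large $t_0$ with $\psi(t_0)=\phi(t_0)$. If $t$ is large and $\psi(t)\le\frac32\phi(t)$, then
$$\psi(2t)\le\max\{2^{-2/3}\psi(t),\phi(t)\}=\phi(t)\le\tfrac32\phi(2t).$$
So $\psi\le\frac32\phi$ at all times $2^it_0$, and $\phi^{-1/10}$ increases by at most $C$ per doubling. By monotonicity,
$$\phi(t)^{-1/10}-\phi(s)^{-1/10}\le C\big(1+\log(t/s)\big),\qquad t_0\le s\le t.$$
Both remaining claims follow. ∎

## V. Loss of Memory in Dilute States

In Sections V–VII we take $\alpha=0$ and identify a configuration with its set of '+' sites.

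Fix an integer $n\ge2$ and a number $\lambda\ge1$. Put $k_0=24n$ and $A=12(n+1)6^{k_0}$. For small $\epsilon$ and an integer $w\ge1$, set
$$L=\epsilon^{-A},\qquad T=w^2L .$$
We work on a ring of $D$ blocks $I_j$ of $w$ sites each, with $L\le D\le2L$.

For an initial set $S$, let $M(S)$ be the mean number of '+' spins at time $T$. Let $Q(S)$ be either of the following:

- the mean number of '+' spins at time $\lambda T$;
- $\sqrt{\pi T}$ times the mean number of '+' domains at time $T$.

The letter $F$ stands for $M$ or $Q$. Constants in this section may depend on $n$ and $\lambda$, but not on $\epsilon$, $w$, $D$ or the state. *Negligible* means $O(\epsilon^j)$ for every $j$.

Call a random set $\zeta$ *dilute* if it has three properties:

- its law is invariant under rotation by a block;
- families of blocks at block distance at least 3 have independent contents;
- its density is at most $\epsilon$, and each block is nonempty with probability at most $\sqrt\epsilon$.

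For a finite set $J$ of blocks on the infinite line, let $I_J$ be their union. Define
$$c_k^F(w,L)=\frac1w\sum_J\ \sum_{J'\subset J}(-1)^{|J\setminus J'|}F(I_{J'}), \tag{9}$$
where $J$ runs over the $k$-element sets with $\min J=0$ and $\max J\le L^{2/3}$. The length of a single domain is a martingale, so $c_1^M=1$. We may therefore define $g_j(w,L)$ by the formal identity
$$\sum_kc_k^Qy^k=\sum_jg_j\Big(\sum_kc_k^My^k\Big)^j. \tag{10}$$
Put $G_{w,L}(x)=\sum_{j\le n}g_j(w,L)x^j$.

**Proposition 3.** *For every dilute $\zeta$,*
$$\frac{\mathbb EQ(\zeta)}{wD}=G_{w,L}\Big(\frac{\mathbb EM(\zeta)}{wD}\Big)+O(\epsilon^n).$$

We prove this by interpolation. Independently keep the contents of each block with probability $u$, and erase them otherwise. Then fill each block completely with probability $y\le6\epsilon$. Call the result $\zeta(u,y)$, and write
$$\mu(u,y)=\frac{\mathbb EM(\zeta(u,y))}{wD},\qquad q(u,y)=\frac{\mathbb EQ(\zeta(u,y))}{wD}.$$
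Among any $i$ blocks, at least $i/5$ are at mutual distance at least 3. So $i$ given blocks are all nonempty with probability at most $(C\epsilon^{1/10})^i$.

### A. A tree estimate

Put $\ell=\log^2(1/\epsilon)$, $\Lambda=\log^3(1/\epsilon)$ and $\theta=\epsilon^{1/12}$.

Call the arrows *good* if no walk started at a block boundary moves more than $\ell(w+\sqrt\tau)$ by any time $\tau\le\lambda T$. A union bound over blocks and dyadic times shows that the failure probability is negligible. By (a) and (b), the random variables defining $M$ and $Q$ are dominated by a function of the arrows with $L^2$ norm $O(wL)$. Thus bad arrows contribute only $w$ times a negligible amount, and we discard them.

Two blocks are *linked* if their descendants come within distance 2 at some time up to $\lambda T$. If linked blocks are $d>10\ell$ blocks apart, then both have descendants at time $(dw/4\ell)^2$. For one block this has probability at most $C\ell/d$.

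Mark some blocks. Call a block *active* if it is marked or nonempty in $\zeta(u,y)$. The links divide the active blocks into components. For an initial set contained in the active blocks, different components do not interact, and both observables are additive over components.

Give block $j$ one of two *weights*. The first is $X_{I_j}(\tau)$, for a fixed $\tau\le\lambda T$. The second is $\sqrt{\pi T}$ times the number of its sites that have descendants at time $T$. By (a), the contribution of a component to an observable is at most its total weight of the appropriate kind.

**Lemma 4.** *Mark $k$ blocks, including block $0$. Let $\Omega$ be the total weight of the component of $0$ if that component contains all the marked blocks and at least $m$ others. Let $\Omega=0$ otherwise. Summed over the positions of the other $k-1$ marks,*
$$\sum\mathbb E\,\Omega\le C_{k,m}\,w\,\Lambda^{k-1}\theta^m .$$

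*Proof.* Choose the block carrying the weight, and a spanning tree of the component rooted there. With $i$ unmarked vertices there are at most $C_k^{\,i+1}$ rooted plane trees with a placement of the marks. The positions of all vertices are fixed by the displacements along the edges.

Every vertex other than the root must survive long enough to link to its parent. By (b), the root contributes a factor $Cw$, and an edge of length $d$ contributes a factor $C\ell/d$. Summing over $d$ gives $C\Lambda$ per edge. The unmarked vertices must be nonempty, which independently of the arrows costs $(C\epsilon^{1/10})^i$. The sum over $i\ge m$ proves the claim. ∎

A $k$th derivative in $y$ is a sum of $k$-fold differences, in which $k$ distinct blocks are filled or not. By additivity, such a difference vanishes unless these blocks lie in one component. The derivative in $u$ is a similar sum of single differences. Hence
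$$|\partial_y^k\mu|+|\partial_y^kq|\le C_k\Lambda^{k-1},\qquad|\partial_u\mu|\le C,\qquad\partial_y\mu=1+O(\theta). \tag{11}$$
For the last formula, suppose block 0 is empty and forms a component by itself. Filling it then adds exactly $X_{I_0}(T)$ spins, which has mean $w$. The other cases contribute $O(w\theta)$.

### B. Factorization across an empty shell

**Lemma 5.** *Let $\epsilon^{-n-1}\le r\le L^{1/12}$, and let $B$ be the part of $\zeta(u,y)$ in the blocks $|j|>r^6$. For a deterministic set $S$ in the blocks $|j|\le r$, let $Z(S)$ be the mean number of '+' spins at time $v=w^2r^6$, starting from $S$ alone. There is a number $Y(F)$, independent of $S$, such that*
$$\mathbb E\big[F(S\cup B)-F(B)\big]=Z(S)\,Y(F)+O(w\epsilon^n). \tag{12}$$

*Proof.* Put $v'=w^2r^{10}$ and $t_1=v+v'\le T/2$. For good arrows, the evolutions of $S$ and $B$ up to time $t_1$ use arrows in disjoint regions. Let $\Phi(J)$ be the mean change of the observable when a set $J$ is inserted at time $t_1$ into the process started from $B$. Then $\Phi(\emptyset)=0$ and $|\Phi|\le CwL$. Up to a negligible multiple of $w$, the left side of (12) is $\mathbb E\Phi(S_{t_1})$, where $S_t$ is the evolution of $S$ alone on the line.

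Apart from a negligible event, $S_{t_1}$ lies within $3\ell\sqrt{v'}$ of the origin. For sets $J$ in this range,
$$|\Phi(J)|\le C\ell\sqrt{v'}. \tag{13}$$
To see this, declare active the blocks within $6\ell\sqrt{v'}$ of the origin. Their descendants at time $t_1$ cover $J$, so only components containing one of these central blocks are affected. Every noncentral block in such a component is joined to a central block by a path of nonempty blocks. Lemma 4 with $k=1$, $m=0$ gives $Cw$ for each central block. When we count domains, those descending from $J$ itself add at most $C|J|$, by (a). This proves (13).

We now find the law of $S_{t_1}$. By (a) and (b),
$$\mathbb E\big[|S_v|;\ S_v\text{ has at least two domains}\big]\le C|S|^2/\sqrt v\le Cw/r. \tag{14}$$
Any set $J$ survives a further time $v'$ with probability at most $C|J|/\sqrt{v'}$.

If $S_v$ is a single interval $(x,x']$, the Karlin–McGregor formula [12] gives its law at time $t_1$, on survival, as $f_x\wedge f_{x'}$. Here $f_x$ is the law at time $v'$ of a walk started at $x$, and $(f\wedge f')(a,a')=f(a)f'(a')-f(a')f'(a)$ for $a<a'$.

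Write $f_x\wedge f_{x'}=\sum_{z=x}^{x'-1}f_x\wedge(f_{z+1}-f_z)$ and put $\nu=f_0\wedge f_1$. The first and second differences of $f_z$ have $\ell^1$ norms $O(v'^{-1/2})$ and $O(1/v')$. Therefore
$$\|f_x\wedge f_{x'}-(x'-x)\nu\|_1\le C(x'-x)\max(|x|,|x'|)/v'.$$
For good arrows, $|x|,|x'|\le C\ell\sqrt v$. Also $Z(S)\le Crw$ and $\|\nu\|_1\le C/\sqrt{v'}$. Together with (14), this shows that the law of $S_{t_1}$ on nonempty sets differs from $Z(S)\nu$ by at most $C\ell w/(r\sqrt{v'})$ in total variation, apart from the discarded terms.

Let $Y(F)=\sum_J\nu(J)\Phi(J)$, summed over the range of (13). The error in (12) is then at most $C\ell^2w/r\le Cw\epsilon^n$. ∎

### C. All local perturbations act alike

**Lemma 6.** *For each $(u,y)$ there is a number $\kappa$ such that*
$$\partial_uq=\kappa\,\partial_u\mu+O(\epsilon^n),\qquad\partial_yq=\kappa\,\partial_y\mu+O(\epsilon^n).$$

*Proof.* Put $r_i=\epsilon^{-(n+1)6^i}$, so that $r_{i+1}=r_i^6$. For $0\le i<k_0$, shell $i$ consists of the blocks with $r_i<|j|\le r_{i+1}$. Let $Z_i$ and $Y_i$ be the quantities of Lemma 5 for $r=r_i$.

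Take $S=I_0$ in (12). Since $Z_i(I_0)/w=1$ up to a negligible error, Lemma 4 gives $|Y_i|\le C$. The argument for (11) gives $Y_0(M)=1+O(\theta)$.

Let $E_i$ be the operator that erases shell $i$ from the argument of a function, and let $\Delta_i=1-E_i$. Then
$$1=\sum_{i=j}^{k_0-1}\Delta_j\cdots\Delta_{i-1}E_i+\Delta_j\cdots\Delta_{k_0-1}. \tag{15}$$
We apply this to $F(\zeta')-F(\zeta'')$, for two kinds of pairs that differ only in block 0:

- the pairs that represent $\partial_u$ and $\partial_y$, with $j=0$;
- the pair $(I_0\cup B,\,B)$, where $B$ is the part of $\zeta(u,y)$ beyond $r_j$, with $j\ge1$.

In term $i$ of (15), shell $i$ is empty and the contents on its two sides are independent. We can therefore use Lemma 5, conditionally on the inner contents. The terms $F(B)$ in (12) cancel between $\zeta'$ and $\zeta''$. We obtain
$$\frac1w\mathbb E\big[F(\zeta')-F(\zeta'')\big]=\sum_{i=j}^{k_0-1}z_iY_i(F)+O(\theta^{k_0-j}+\epsilon^n),\qquad|z_i|\le C\theta^{i-j}. \tag{16}$$
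Here $wz_i$ is the mean of the same multiple difference, applied to $Z_i$ and the inner contents. In particular, $z_i$ does not depend on $F$. A difference over block 0 and $m$ shells vanishes unless the component of 0 meets each of those shells. So Lemma 4 gives both the bound on $z_i$ and the bound on the last term of (15).

Set $\kappa=Y_0(Q)/Y_0(M)$ and $U_i=Y_i(Q)-\kappa Y_i(M)$, so that $U_0=0$. For pairs of the second kind, the left side of (16) is $Y_{j-1}(F)+O(\epsilon^n)$, and $z_j-1$ is negligible. Hence
$$|U_j|\le|U_{j-1}|+C\sum_{i>j}\theta^{i-j}|U_i|+C(\theta^{k_0-j}+\epsilon^n).$$
Multiply by $\theta^{j/2}$ and put $U=\max_j\theta^{j/2}|U_j|$. Since $\theta^{k_0/2}=\epsilon^n$, we get
$$U\le C\theta^{1/2}U+C\epsilon^n,$$
so $U=O(\epsilon^n)$. For pairs of the first kind, (16) now shows that the derivative of $q$ minus $\kappa$ times that of $\mu$ is $\sum_iz_iU_i+O(\epsilon^n)=O(\epsilon^n)$. ∎

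### D. Proof of Proposition 3

At $u=0$ the blocks are filled independently. By inclusion-exclusion, the Taylor coefficients of $\mu(0,y)$ and $q(0,y)$ are the ring versions of (9). Links span at most $C\ell\sqrt L$ blocks, so these coefficients differ negligibly from (9) itself. By (10) and (11), we have $g_j=O(\Lambda^C)$ for $j\le n$, and
$$q(0,y)=G_{w,L}(\mu(0,y))+O(\epsilon^n).$$

Take $y_1\in[2\epsilon,3\epsilon]$. We have $0\le\mu(u,0)\le\epsilon$ and $\partial_y\mu=1+O(\theta)$. So the level curve of $\mu$ through $(1,y_1)$ is a graph $y(u)\in(0,6\epsilon)$ over $0\le u\le1$, with bounded slope. By Lemma 6, $q$ changes by $O(\epsilon^n)$ along this curve. Consequently the function
$$f(y)=q(1,y)-G_{w,L}(\mu(1,y))$$
is $O(\epsilon^n)$ on $[2\epsilon,3\epsilon]$.

By (11), on $[0,3\epsilon]$ the function $f$ is a polynomial of degree $n$ plus $O(\Lambda^C\epsilon^{n+1})$. A polynomial of degree $n$ that is $O(\epsilon^n)$ on $[2\epsilon,3\epsilon]$ is also $O(\epsilon^n)$ at zero. Thus $f(0)=O(\epsilon^n)$, which is the assertion. ∎

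## VI. Zero Volume Fraction Limit

The coefficients (9) involve only finitely many domains. We now show that $g_j(w,L)$ has a limit as $w\to\infty$ and then $L\to\infty$.

### A. Brownian walls

Each wall is driven by its own rate one walk. The inward jumps of the two walls of a '−' domain are suppressed when its length is 1. Between deaths of '+' domains, the number of suppressed jumps is the minimal push keeping that length positive, that is, the Skorokhod regulator. Each suppressed jump belongs to either wall with equal probability.

Define the *Brownian system* in the same way. Standard Brownian motions drive the walls. The minimal push keeping the two walls of a '−' domain ordered is shared equally between them. A '+' domain is removed when its length reaches zero. Between deaths, the walls are Lipschitz functions of their initial positions and driving paths, in the supremum norm. In both systems, pushes only shorten '+' domains.

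**Lemma 7.** *Start both systems from the same set of at most $k$ intervals, of total length at most $k\sqrt T$. Their values of $F$ differ by at most $CT^{1/2-\gamma}$, where $\gamma=\gamma(k)>0$.*

*Proof.* Measure length in units of $\sqrt T$ and time in units of $T$. Put $\delta_0=T^{-1/8}$ and $\delta_{i+1}=\delta_i^{1/4}$. Outside an event of probability $CT^{-\gamma}$, the following hold up to time $\lambda+1$, for all $i\le2k$.

1. The driving walks are within $\delta_0$ of the driving Brownian motions. This follows from strong approximation [13], which gives a coupling within $T^{1/4}$ lattice units with probability $1-O(1/T)$.
2. The shares of the push taken by two facing walls differ by at most $\delta_0$. This follows from Doob's inequality, since the mean number of suppressed jumps is $O(\sqrt T)$.
3. No wall moves more than $\delta_i^{1/3}$ in a time $\delta_i$.
4. In each system, a '+' domain dies within time $\delta_i$ of first having length at most $\delta_i$. By comparison with a free walk, the failure probability is $O(\sqrt{\delta_i})$.

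Call the systems $\delta$-close if domains alive in both have ends within $\delta$, and domains alive in only one have length at most $\delta$.

Suppose they are $\delta_i$-close. If the same domains are alive, the Lipschitz property keeps them $C\delta_i$-close through the next death in either system. Otherwise a death occurs within time $\delta_i$, and they remain $C\delta_i^{1/3}$-close through it. In both cases they remain $\delta_{i+1}$-close. There are at most $2k$ deaths, so they are always $\delta$-close with $\delta=\delta_{2k+1}$.

The total '+' lengths then differ by $O(\delta)$, and they have bounded second moments. The numbers of domains at time 1 agree unless two walls in one system are within $\delta$. This has probability $O(\delta)$, because the walls form a subset of $2k$ independent Brownian motions, or of $2k$ symmetric exclusion particles. Decreasing $\gamma$ finishes the proof. ∎

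Let $g_j(\infty,L)$ be defined by (9) and (10) for Brownian domains with unit blocks. Lemma 7 gives, with $\gamma$ and $C$ depending on $j$,
$$g_j(w,L)=g_j(\infty,L)+O(L^Cw^{-\gamma}). \tag{17}$$

### B. The universal series

Take $L=4^i$ and $w$ even. On a ring of length $2wL$, fill half-blocks independently with probability $y\le\epsilon/4$. This state is dilute for both parameter pairs $(w,L)$ and $(w/2,4L)$, which have the same $T$. As $y$ varies, its void fraction at time $T$ covers $[0,\epsilon/8]$, by (11).

Proposition 3 therefore gives $G_{w,L}-G_{w/2,4L}=O(\epsilon^n)$ on that interval. Letting $w\to\infty$ and comparing coefficients,
$$g_j(\infty,L)-g_j(\infty,4L)=O(\epsilon^{n-j}),\qquad\epsilon=L^{-1/A}.$$
These differences are geometrically summable in $i$ for $j<n$. Since $n$ is arbitrary, every $g_j(\infty,4^i)$ converges, and
$$g_j(\infty,L)=g_j+O(\epsilon^{n-j}),\qquad j\le n. \tag{18}$$

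We write the limits as $g_j(\lambda)$ for the first choice of $Q$, and as $\nu_j$ for the second. They do not involve $p$. From the one-domain problem,
$$g_1(\lambda)=1,\qquad \nu_1=\lim_{L\to\infty}\sqrt{\pi L}\,\mathrm{erf}\big(1/(2\sqrt L)\big)=1.$$

Let $c_k(L)$ denote the Brownian coefficient $c_k^M$. By Gaussian tail bounds, the restriction $\max J\le L^{2/3}$ can be dropped from it with negligible error. For $\lambda=4$, the left side of (10) then has coefficients $c_k(4L)$. Under composition of power series with linear coefficient 1, both $c_2$ and $c_2^2-c_3$ are additive. Along $L=4^i$ we conclude that
$$\frac{g_2(4)}{\log4}=\lim\frac{c_2(L)}{\log L},\qquad\frac{g_2(4)^2-g_3(4)}{\log4}=\lim\frac{c_2(L)^2-c_3(L)}{\log L}. \tag{19}$$
We define
$$\beta=K^2\lim_{L=4^i\to\infty}\frac{c_2(L)^2-c_3(L)}{\log L}. \tag{20}$$

### C. The two-domain problem

To integrate the flow we need $g_2(4)\ne0$. We show that $g_2(4)=-(\log4)/K$.

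Take two Brownian domains of lengths $a,a'$ with gap $g$. The vector
$$\xi=\big(a/\sqrt2,\ a'/\sqrt2,\ g+(a+a')/2\big)$$
is a standard Brownian motion in a cone. It is stopped on the faces $\xi_1=0$ and $\xi_2=0$. It is reflected on the face $g=0$, whose inward unit normal is $e=(-\frac12,-\frac12,\frac1{\sqrt2})$. A push $d\Pi$ moves $\xi$ by $e\,d\Pi/\sqrt2$ and lowers $a+a'$ by $d\Pi$. So the mean loss of '+' length by time $L$ is $h_L=\mathbb E\Pi_L$.

We seek a harmonic function $h$ that vanishes on the first two faces and has $e\cdot\nabla h=-\sqrt2$ on the third. We use the Weierstrass representation, with the data of Schwarz's minimal surface [14]. Put
$$\chi=\xi_1+i\xi_2,\qquad z=\frac{\chi}{|\xi|+\xi_3},\qquad\mathbf n(s)=\big(1-s^2,\ i(1+s^2),\ -2s\big),$$
$$h(\xi)=\frac8K\,\mathrm{Im}\int_0^z\frac{\xi\cdot\mathbf n(s)\,ds}{\sqrt{1-14s^4+s^8}}. \tag{21}$$
The cone projects to the circular triangle with vertices $0$, $z_0$, $iz_0$, where $z_0=(\sqrt3-1)/\sqrt2$. The square root is analytic in $|s|<z_0$. This disc contains the triangle except for its two nonzero vertices.

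Since $\xi\cdot\mathbf n(z)=0$, the gradient of $h$ is obtained by replacing $\xi\cdot\mathbf n$ by $\mathbf n$ in (21). In particular it is bounded. Differentiating $\xi\cdot\mathbf n(z)=0$ shows that $\nabla z$ is proportional to $\mathbf n(z)$. As $\mathbf n\cdot\mathbf n=0$, the function $h$ is harmonic. On the first two faces the integral is real, so $h=0$ there.

On the third face put $s=e^{i\pi/4}\sigma$. Then
$$\frac{e\cdot\mathbf n(s)\,ds}{\sqrt{1-14s^4+s^8}}=-\frac i{\sqrt2}\,\omega,\qquad\omega=\frac{(1+2\sigma-\sigma^2)\,d\sigma}{\sqrt{1+14\sigma^4+\sigma^8}}.$$
This face projects to the arc $\bar\sigma=(1-\sigma)/(1+\sigma)$. The substitution $\sigma\mapsto(1-\sigma)/(1+\sigma)$ sends $\omega$ to $-\omega$, so $\omega$ is imaginary along the arc. Hence $e\cdot\nabla h$ is constant on the face. We evaluate it at $z_0$, substitute $s^{-1}-s=\sqrt{2+2x^2}$, and use Gauss's integral for the agm:
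$$e\cdot\nabla h=-\frac4K\int_0^{z_0}\frac{(1+s^2)\,ds}{\sqrt{1-14s^4+s^8}}=-\frac{2\sqrt2}K\int_0^\infty\frac{dx}{\sqrt{(x^2+1)(x^2+4)}}=-\sqrt2 .$$

The function $h$ is smooth for $a,a'>0$, and $|h|\le C\min(a,a')$. By Itô's formula, $h(\xi_t)+\Pi_t$ is a martingale until the first death. The two lengths are dominated by independent free lengths. Therefore $|h-h_L|\le Caa'/\sqrt L$, and $h_L$ increases to $h$.

For unit domains whose centers are a distance $j$ apart, expanding (21) gives $h=2/(Kj)+O(j^{-3})$. Now $c_2(L)=-\sum_{j\ge2}h_L(j)$. The terms with $j\le\sqrt L$ sum to $(\log L)/K+O(1)$. Those with $\sqrt L<j\le\sqrt L\log L$ sum to $O(\log\log L)$. The rest are negligible by Gaussian tails. By (19),
$$g_2(4)=-(\log4)/K. \tag{22}$$

## VII. Other Volume Fractions

We now prove Theorem 1. Given a large $t$, choose $L=\epsilon^{-A}$ to be a power of 4 with $3\phi(t)\le\epsilon\le12\phi(t)$. By Lemma 2, $\epsilon\to0$ and $L$ is at most a power of $\log t$. Put
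$$w=\Big\lfloor\sqrt{t/(L+\sqrt\epsilon)}\Big\rfloor,\qquad T=w^2L,\qquad s=t-T .$$
For large $t$ we have $w\ge t^{1/3}$ and $w^2\sqrt\epsilon\le s\le2w^2\sqrt\epsilon$. Lemma 2 also gives $\phi(s/2)\le2\phi(t)$.

Run the chain on a ring of $L$ blocks. By (c), this changes $\phi$ negligibly up to time $\lambda t$. The same is true of $\sqrt t\,N(t)$, since the number of domains in a window of length $\sqrt t$ has bounded second moment.

In each block, retain the configuration at time $s$ if both adjacent blocks contain a shielding line as in (c). Otherwise empty the block. The resulting set $\zeta$ equals the true configuration outside a negligible event, because $w/\sqrt s\ge c\epsilon^{-1/4}$.

The contents of each block depend only on the initial spins and arrows in that block and its two neighbors. The density of $\zeta$ is at most $\epsilon$. Counting ancestors at time $s/2$, a block is nonempty with probability at most $C\epsilon(1+w/\sqrt s)\le C\epsilon^{3/4}$. So $\zeta$ is dilute.

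Apply Proposition 3 with (17) and (18). The times $s+\lambda T$ and $\lambda t$ differ by $O(t/L)$, so by (5) their void fractions differ by $O(L^{-1/2})$. Also $T/t=1+O(1/L)$. For every $n$ and every fixed $\lambda\ge1$, we obtain
$$\phi(\lambda t)=\sum_{j<n}g_j(\lambda)\phi(t)^j+O(\phi(t)^n),\qquad\sqrt{\pi t}\,N(t)=\sum_{j<n}\nu_j\phi(t)^j+O(\phi(t)^n). \tag{23}$$
By (22), $1/\phi(4t)-1/\phi(t)\to(\log4)/K$. Hence $\phi\sim K/\log t$, and (3) follows.

To prove (2), we solve Abel's equation formally, as in [15]. Let $G(x)=\sum_jg_j(4)x^j$ and
$$\Psi_n(x)=\frac Kx+\beta\log\frac xK+\sum_{k=1}^n\beta_kx^k .$$
We require $\Psi_n(G(x))-\Psi_n(x)=\log4+O(x^{n+2})$. At order $x^0$ this is (22). At order $x$ it reads $K(g_2^2-g_3)+\beta g_2=0$, which holds by (19) and (20). At order $x^{k+1}$ the new unknown $\beta_k$ has coefficient $kg_2\ne0$. Thus all $\beta_k$ are determined, independently of $n$ and $p$.

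By (23), taken to sufficiently high order,
$$\Psi_n(\phi(4t))-\Psi_n(\phi(t))=\log4+O\big((\log t)^{-n-2}\big).$$
Summing over the times $4^it$ gives
$$\Psi_n(\phi(t))=\log t+B(t)+O\big((\log t)^{-n-1}\big),$$
where $B$ is bounded, independent of $n$, and satisfies $B(4t)=B(t)$.

Finally, (23) for general $\lambda$ shows that
$$B(\lambda t)-B(t)=-Kg_2(\lambda)-\log\lambda$$
does not depend on $t$. Since $B$ is bounded, iteration forces this difference to vanish. So $B$ is a constant, which we call $\log b$. ∎

## VIII. Nonzero α

We prove Theorem 2. From (1) and (4),
$$\phi(t)-\phi_\infty\le\frac{N(t)}\alpha\le\frac{C\phi(t/2)}{\alpha\sqrt t}. \tag{24}$$
If $\phi_\infty$ were zero, two applications of (24) would give $\phi(t)=O(1/t)$. This contradicts (7), so $\phi_\infty>0$.

For small $\alpha$, put $H=\log(1/\alpha)$ and $t_\pm=\alpha^{-2}H^{\pm10}$. Couple the chain to the $\alpha=0$ chain through the same initial spins and arrows. By (1), the mean number of flips $+-+\to+++$ per site, over all time, is at most $\alpha/(1-\alpha)$. The shielding lines in (c) are '−' in both chains. Up to time $t_-$, the two void fractions therefore differ by at most
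$$C\alpha H\sqrt{t_-}+Ce^{-cH}=O(H^{-4}).$$
Theorem 1 then gives
$$\phi(t_-)=\frac K{2H}+O(H^{-2}\log H),$$
and also $\phi(s)\le C/H$ at $s=t_-H^{-5}$.

With this $s$, Eq. (6) bounds the loss per doubling of time after $t_-$ by $CH^{-2}$. There are $O(\log H)$ doublings between $t_-$ and $t_+$. By (24), the loss after $t_+$ is $O(H^{-5})$. Hence
$$\phi_\infty=\frac K{2H}+O(H^{-2}\log H),$$
as claimed. ∎

## IX. Conclusions

We have shown that the inverse logarithmic law of the constrained Ising chain is the first term of a complete universal expansion. At late times the void fraction obeys the closed evolution law (23) to all orders, and it also determines the domain density. The initial state survives only in the time scale $b$, which explains the data collapse reported in [2]. Complete compaction requires a strict constraint: a small rate $\alpha$ leaves a void fraction of order $1/\log(1/\alpha)$.

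Some questions remain. The coefficients beyond $K$ are given by limits of Brownian problems with finitely many domains, but we have not evaluated them. In particular, we do not know whether $\beta$ is nonzero. We have not computed $b(p)$, and we make no claim that the series converge. It would be interesting to apply the comparison of Section V to the annihilation models of [4,5], where similar logarithms are expected.
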